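\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\odd}{odd}
\allowdisplaybreaks

\begin{document}
\title{Removing the last logarithm from the hypergraph Moore bound\\ by light random thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
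The hypergraph Moore bound states that a $k$-uniform hypergraph with $n$ vertices and $Cn(n/r)^{k/2-1}$ hyperedges has an even cover of size $O(r\log(2n/r))$. Hsieh, Kothari and Mohanty~\cite{HKM} proved Feige's conjectured form of it up to one logarithm in the density, and that loss was recently removed~\cite{BKNPW,SH}. A logarithm remains in the \emph{size} of the cover: random hypergraphs of this density have girth only $\Theta(r)$.

We show that a little randomness removes it. Take an \emph{arbitrary} $k$-uniform hypergraph and keep each hyperedge with probability $p\le(r/n)^{\varepsilon}$. If $Cn(n/r)^{k/2-1}$ hyperedges are expected to survive, then with probability at least $1-2^{-r}$ they contain an even cover of size $O(r)$, which is optimal. More generally, we gain a factor $\log(1/p)$ over the Moore bound, down to size $O(r)$, as soon as $1/p$ is polylogarithmic in $n/r$.

The proof rests on a worst-case count of short even covers. It also gives an optimal supersaturation theorem: polynomially above the threshold density, every hypergraph has as many even covers of size at most $L$ as a random one, up to a factor $2^{O(L)}$, for $\log n\le L\le n$. Whether the logarithm is needed in the worst-case girth remains open.
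\end{abstract}

\section{Introduction}

How short a linear dependency can one guarantee among $m$ vectors of weight $k$ in $\F_2^n$? For $k=2$ the vectors are the edges of a graph, and the question asks for its girth. Alon, Hoory and Linial~\cite{AHL} showed that average degree $d>2$ forces a cycle of length at most $2\log_{d-1}n+O(1)$.

\medskip
\noindent{\bf Even covers.}
For $k\ge3$ the vectors form a $k$-uniform hypergraph. A dependency is an \emph{even cover}, that is, a set of hyperedges containing each vertex an even number of times. The \emph{girth} is the least size of a nonempty even cover. It equals the minimum distance of the binary code whose parity check matrix has the given vectors as columns.

\medskip
\noindent{\bf The hypergraph Moore bound.}
Naor and Verstra\"ete~\cite{NV} studied the range $m\ge n^{k/2}$. Feige~\cite{Feige} conjectured that $C_kn(n/r)^{k/2-1}$ hyperedges force girth $O(r\log n)$ for every $1\le r\le n$. Guruswami, Kothari and Manohar~\cite{GKM} proved this with an extra factor $\log^{4k+1}n$ in the density. Hsieh, Kothari and Mohanty~\cite{HKM} lowered the factor to $\log n$, and for odd $k$ it was lowered again in~\cite{HKMMS}. The conjecture was then proved by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang~\cite{BKNPW}, and independently by Schmidhuber and Hastings~\cite{SH}. The latter obtained the following form. (All our logarithms are in base $2$.)

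\begin{theorem}[\cite{SH}]\label{thm:moore}
There is a constant $C$ such that for $k\ge3$ and $1\le r\le n$, every $k$-uniform hypergraph with $n$ vertices and at least $Cn(n/r)^{k/2-1}$ hyperedges has girth at most $Cr\log(2n/r)$.
\end{theorem}

\noindent{\bf The remaining logarithm.}
Feige's conjecture came from the belief that random hypergraphs are nearly extremal. At the density of Theorem~\ref{thm:moore}, a first moment calculation gives them girth $\Omega(r)$; see Appendix~\ref{app:random}. Feige, Kim and Ofek~\cite{FKO} found even covers of size $O(r)$ in random $3$-uniform hypergraphs with $\Theta(n^{1.4})$ hyperedges, using the second moment method. So a factor $\log(n/r)$ separates the Moore bound from the examples that motivated it.

This factor is built into the proofs of Theorem~\ref{thm:moore}. They follow walks in the \emph{Kikuchi graph}~\cite{WAM} on the $r$-subsets of $[n]$. Each step gains a constant factor, and the walk must continue until the gain exceeds $\binom nr$.

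\subsection{Our results}

Our main theorem shows that the logarithm does not survive a light random thinning. Nothing is assumed about the structure of the hypergraph being thinned.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there is $C=C(k)$ such that the following holds for all integers $1\le r\le n$ and all $0<p\le(\log(4n/r))^{-C}$. Let $\cH$ be a $k$-uniform hypergraph on $n$ vertices, and let $\cW$ contain each $e\in\cH$ independently with probability $p_e\le p$. If $\E|\cW|\ge Cn(n/r)^{k/2-1}$, then with probability at least $1-2^{-r}$ the girth of $\cW$ is at most
\[
Cr\left(1+\frac{\log(n/r)}{\log(1/p)}\right).
\]
\end{theorem}

\begin{corollary}[No logarithm]\label{cor:nolog}
For every $k\ge3$ and $\varepsilon>0$ there is $C=C(k,\varepsilon)$ such that, in the same setting, if all $p_e\le(r/n)^{\varepsilon}$ and $\E|\cW|\ge Cn(n/r)^{k/2-1}$, then $\cW$ has girth at most $Cr$ with probability at least $1-2^{-r}$.
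\end{corollary}

Corollary~\ref{cor:nolog} is optimal up to the constant, as the complete hypergraph $\cH$ shows. In that example $\cW$ is fully random and $p=O(r^{1-k}(r/n)^{k/2})$. The corollary needs far less randomness: an adversary may fix in advance any set only $(n/r)^\varepsilon$ times larger than $\cW$ from which $\cW$ is to be drawn. For the same $\cW$, Theorem~\ref{thm:moore} gives only $O(r\log(2n/r))$.

Our second theorem involves no randomness. It says that random hypergraphs minimize the \emph{number} of short even covers, up to a constant factor per hyperedge of the cover. Counts of even covers always include the empty one.

\begin{theorem}[Optimal supersaturation]\label{thm:count}
For every $k\ge3$ and $\varepsilon>0$ there is $c>0$ such that the following holds for all integers $\log n\le L\le n$. Let $\cH$ be a $k$-uniform hypergraph with $n$ vertices and $m=Kn(n/L)^{k/2-1}$ hyperedges, where $K\ge(n/L)^\varepsilon$. Then $\cH$ has at least $(cK)^L$ even covers of size at most $L$.
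\end{theorem}

A random hypergraph of this density has at most $(C_kK)^L$ such covers in expectation. Theorem~\ref{thm:count} is an analogue, for covers of growing size, of the supersaturation theorem for even cycles in graphs; see~\cite{MS}.

The statement one would most like is that \emph{every} hypergraph at the density of Theorem~\ref{thm:moore} has girth $O(r+\log n)$. We neither prove nor disprove it, and we do not lower the worst-case girth bound. Corollary~\ref{cor:nolog} does show that independent sampling from a polynomially larger design will typically not produce a counterexample. Theorem~\ref{thm:main} also leaves out the range $p>(\log(4n/r))^{-C}$, where the gain would be at most of order $\log\log(4n/r)$. Unlike those of~\cite{SH}, our constants depend on $k$.

\paragraph{Key ideas.}
Earlier proofs assume that the girth is large and then bound the number of closed walks in a Kikuchi graph. We use closed walks to bound the weight enumerator of the even covers from \emph{below}. There are three ingredients.
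\begin{enumerate}
\item[(i)] A first moment of $4^L$ already implies that $\cW$ contains a short even cover with high probability. Linearity replaces the second moment calculation.
\item[(ii)] One edge of our Kikuchi graph replaces \emph{all} of the current set, using $2r$ hyperedges. A part of the starting set can then be hidden from the resulting even cover only if hyperedges cancel all the way around the walk. Each cancellation costs a power of $p$, so about $\log(n/r)/\log(1/p)$ steps suffice.
\item[(iii)] We must not count one even cover too many times. A bisection argument shows that a nearly independent set of hyperedges can be arranged into a walk in few ways. If most walks are far from independent, then they contain enough even covers without being closed.
\end{enumerate}

The decomposition by codegrees and the pairing of hyperedges with a common center come from~\cite{GKM,HKM}; our version is close to the spread bundles of~\cite{SH}. Discarding overloaded steps, and encoding walks by new and old hyperedges, follow~\cite{HKM}. Ingredient (i) is related in spirit to the spread lemma~\cite{ALWZ,FKNP} and to inequalities between weight enumerators and erasures~\cite{SS}. An encoding by recursive cuts similar to (iii) is used in~\cite{ZRL} to prove sum-of-squares lower bounds. None of these results is used as a black box.

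\paragraph{Organization.}
Section~\ref{sec:warmup} states the weighted count and derives Theorem~\ref{thm:main} and Corollary~\ref{cor:nolog} from it. Section~\ref{sec:count} proves the count, for even and odd $k$ together. Section~\ref{sec:supersat} deduces Theorem~\ref{thm:count}. Appendix~\ref{app:random} contains the matching bounds for random hypergraphs.

\section{Warm-up: from counting even covers to finding one}\label{sec:warmup}

We identify subsets of $[n]$ with vectors in $\F_2^n$. For $F\subseteq\cH$ let $\partial F=\bigoplus_{e\in F}e$. Given positive weights $(x_e)_{e\in\cH}$, write
\[
x(F)=\sum_{e\in F}x_e,\qquad x^F=\prod_{e\in F}x_e,\qquad
Z_L(x)=\sum_{\substack{D\subseteq\cH,\ |D|\le L\\ \partial D=\emptyset}}x^D .
\]
If the weights are sampling probabilities, $Z_L(x)$ is the expected number of even covers of size at most $L$ in the sample. All our results follow from a deterministic lower bound on this quantity.

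\begin{proposition}[Weighted count]\label{prop:count}
For every $k\ge3$ there is $B=B(k)\ge1$ with the following property. Let $r,q$ be positive integers with $n\le rq$, let $t\ge2$ be a power of two, and put $\gamma=q^{1/t}$ and $L=4rt$. Let $\cH$ be a $k$-uniform hypergraph on $[n]$ with positive weights $x$. If
\[
\gamma\ge t^B,\qquad \max_e x_e\le\gamma^{-B},\qquad x(\cH)\ge Brq^{k/2},
\]
then $Z_L(x)\ge4^L$.
\end{proposition}

\subsection{The first moment suffices}

\begin{lemma}\label{lem:first-moment}
Let $\cW$ contain each $e\in\cH$ independently with probability $x_e$. Then $\cW$ has girth greater than $2L$ with probability at most $2^L/Z_L(x)$.
\end{lemma}

When $n/r$ is bounded we use linear algebra instead.

\begin{observation}\label{obs:linear}
If $\E|\cW|\ge4n$, then $\Pr[|\cW|\le n]\le2^n\,\E\,2^{-|\cW|}\le2^n\exp(-2n)\le2^{-n}$. Any $n+1$ vectors in $\F_2^n$ are dependent, so $\cW$ has girth at most $n+1$ with probability at least $1-2^{-n}$.
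\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:main} by Proposition~\ref{prop:count} and Lemma~\ref{lem:first-moment}]
Discard the hyperedges with $p_e=0$, and set $x_e=p_e$, $q=\lceil n/r\rceil$ and $\lambda=\log(1/p)$. Take $C$ large in terms of $B$ and $k$. If $\log q<2B$, then $n\le4^Br$ and Observation~\ref{obs:linear} applies. So assume $\log q\ge2B$. The hypothesis on $p$ gives $\lambda\ge C\log\log q\ge C$.

Let $t$ be the least power of two with $t\ge\max\{2,B(\log q)/\lambda\}$. Then $\gamma^{-B}\ge2^{-\lambda}=p$. Since $q\le2n/r$, we also have $x(\cH)\ge Brq^{k/2}$. It remains to check that $\gamma\ge t^B$. For $t=2$ this is our assumption on $q$. For $t>2$ we have $t<2B(\log q)/\lambda\le\log q$, so
\[
\log\gamma=\frac{\log q}{t}>\frac{\lambda}{2B}\ge B\log\log q\ge B\log t .
\]
Hence $Z_L(x)\ge4^L$. By Lemma~\ref{lem:first-moment}, with probability at least $1-2^{-L}\ge1-2^{-r}$ the girth is at most $2L=8rt\le16r(1+B(\log q)/\lambda)$.
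\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nolog}]
If $n/r$ exceeds a constant depending on $k$ and $\varepsilon$, then $p=(r/n)^\varepsilon$ is allowed in Theorem~\ref{thm:main}, which gives girth $O_k(r(1+1/\varepsilon))$. Otherwise use Observation~\ref{obs:linear}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first-moment}]
Call a set of hyperedges \emph{free} if it contains no nonempty even cover of size at most $2L$. Subsets of free sets are free. Let $X$ be the number of even covers $D\subseteq\cW$ such that $|D|\le L$ and $\cW\setminus D$ is free. For fixed $D$, the set $\cW\setminus D$ is independent of the event $D\subseteq\cW$. Therefore
\[
\E X=\sum_Dx^D\Pr[\cW\setminus D\text{ is free}]\ge Z_L(x)\Pr[\cW\text{ is free}].
\]
It suffices to show that $X\le2^L$ always. Suppose $D_0$ is counted by $X$. If $D$ and $D'$ are counted and $D\cap D_0=D'\cap D_0$, then $D\oplus D'$ is an even cover of size at most $2L$ inside the free set $\cW\setminus D_0$, so $D=D'$. Thus $X\le2^{|D_0|}\le2^L$.
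\end{proof}

\subsection{Overview of the weighted count}

This subsection is informal. Suppose $k$ is even and every hyperedge is split into two halves. A \emph{round} is a list of $r$ hyperedges, and it joins the union of their first halves to the union of their second halves. There are about $q^{rk/2}$ such unions. When the total weight is about $rq^{k/2}$, the rounds form a graph of average weighted degree $2^{-O(r)}$. Its closed walks with $2t$ rounds then have total weight at least $2^{-O(L)}$.

The hyperedges used an odd number of times in a closed walk form an even cover $D$. Suppose $b$ occurrences of hyperedges cancel. Some round contains at most $b/(2t)$ of them, so recovering that round from $D$ costs $q^{O(b/t)}=\gamma^{O(b)}$. From there we recover the other rounds one after another. At least $b/2$ of the cancelled occurrences repeat a known hyperedge, and each of these has weight at most $\gamma^{-B}$. For large $B$ this outweighs the cost. So the even covers themselves have total weight $2^{-O(L)}$, and scaling all weights by a large constant raises this to $4^L$.

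Two points need work. Recovering the next round must cost only $2^{O(r)}$, which requires regularizing the hypergraph. We must also say which round each hyperedge of $D$ belongs to. Doing so naively costs $t^{L}$, and would put a factor $t$ in the density.

\section{A weighted count of even covers}\label{sec:count}

In this section we prove Proposition~\ref{prop:count}. Put $w=x/\kappa$, where $\kappa=\kappa(k)\ge1$ is chosen at the end, and take $B$ large in terms of $k$ and $\kappa$. Then
\begin{equation}\label{eq:w}
w(\cH)\ge3krq^{k/2},\qquad w_e\le\gamma^{-B}\le\tfrac12\quad\text{for all }e .
\end{equation}
In this section $c$ and $C$ are positive constants that may change from line to line. They depend only on $k$, and \emph{not} on $\kappa$ or $B$. The proof has four steps.
\begin{itemize}
\item {\bf Decomposition.} We pair hyperedges with a common center and split each pair into two sides of equal length.
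\item {\bf Labels and rounds.} We describe each side by labels, none of which is too common, and define a Kikuchi graph on multisets of labels.
\item {\bf Deletion.} We discard the rounds that have too many alternatives.
\item {\bf Counting walks.} We compare the total weight of walks with the weight of those giving a fixed even cover.
\end{itemize}

\paragraph{Hypergraph decomposition.}
A \emph{cluster} is a set of hyperedges together with a set of vertices, its \emph{center}, that is contained in all of them.

\begin{lemma}\label{lem:clusters}
There are an integer $1\le h<k$ and a real $1\le\tau\le q^{\lfloor h/2\rfloor}$ such that $g=q^h/\tau^2$ is an integer and $\cH$ contains $rg$ disjoint clusters with the following properties. Each cluster $\cC$ has a center of size $k-h$, has weight $\tau\le w(\cC)\le2\tau$, and satisfies
\begin{equation}\label{eq:codegree}
w(\{e\in\cC:J\subseteq e\})\le2\max\{1,\tau q^{-|J|}\}
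\end{equation}
for every vertex set $J$ disjoint from the center.
\end{lemma}

\begin{proof}
Let $s^*=\lceil k/2\rceil$ and $\tau_s=\max\{1,q^{k/2-s}\}$, so $\tau_{s^*}=1$. While the remaining hyperedges have weight at least $rq^{k/2}\ge n\tau_1$, some vertex lies in remaining hyperedges of total weight at least $\tau_1$. Choose a set $U$ of maximum size $s\in\{1,\dots,s^*\}$ such that the remaining hyperedges containing $U$ have weight at least $\tau_s$. Remove some of them, of total weight in $[\tau_s,2\tau_s]$, as a cluster with center $U$.

This cluster satisfies~\eqref{eq:codegree} with $\tau=\tau_s$. That is clear if $J=\emptyset$ or $s=s^*$. Otherwise take $J'\subseteq J$ of size $\min\{|J|,s^*-s\}$. By the maximality of $s$, the remaining hyperedges containing $U\cup J'$ have weight less than $\tau_{s+|J'|}$, which equals $1$ or $\tau_sq^{-|J|}$.

By~\eqref{eq:w}, for some $s$ the clusters with centers of size $s$ have total weight at least $2rq^{k/2}$. Put $h=k-s$ and $\tau=\tau_s$. There are at least $rq^{k/2}/\tau$ of these clusters. If $s\le k/2$, then $g=q^s=q^{k/2}/\tau$, and $\tau\le q^{\lfloor h/2\rfloor}$ because $k/2-s\le(h-1)/2$. If $s=(k+1)/2$, then $\tau=1$ and $g=q^h\le q^{k/2}$.
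\end{proof}

Divide the clusters into $r$ \emph{groups} of $g$ clusters each. A \emph{pair} is an ordered pair $f=(e,e')$ of distinct hyperedges from one cluster, and its weight is $w_ew_{e'}$. Let $\cP_j$ be the set of pairs in group $j$. The pairs of one cluster have total weight between $\tau^2/2$ and $4\tau^2$, so
\begin{equation}\label{eq:pairs}
q^h/2\le w(\cP_j)\le4q^h .
\end{equation}

For each hyperedge $e$ in a cluster, list its vertices outside the center as $e_1,\dots,e_h$. With $a=\lfloor h/2\rfloor$, the two \emph{sides} of $f=(e,e')$ are
\[
z^0(f)=(e_1,\dots,e_a,e'_{a+1},\dots,e'_h),\qquad
z^1(f)=(e'_1,\dots,e'_a,e_{a+1},\dots,e_h).
\]
The center cancels in $e\oplus e'$, so the $2h$ entries of the two sides sum to $e\oplus e'$.

\paragraph{Labels.}
Some vertices, or tuples of vertices, may occur in far too many sides. We treat a frequent tuple as a single symbol, and then split every symbol into copies of small weight.

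Fix $\sigma\in\{0,1\}$. For nonempty $I\subseteq[h]$, call $y\in[n]^I$ \emph{popular} if the pairs $f$ with $z^\sigma(f)|_I=y$, over all groups, have weight at least $q^{h-|I|}$. By~\eqref{eq:pairs}, at most $4rq^{|I|}$ tuples in $[n]^I$ are popular. For each pair $f$, fix a partition of $[h]$ with as few parts as possible such that, for every part $I$, either $|I|=1$ or $z^\sigma(f)|_I$ is popular.

For each $I$ and $y$, take the pairs that have $I$ as a part and satisfy $z^\sigma(f)|_I=y$. Divide them greedily into classes of weight at most $2q^{h-|I|}$, all but at most one of which have weight at least $q^{h-|I|}$. Each class is a \emph{$\sigma$-label}, with coordinate set $I$, tuple $y$ and \emph{length} $|I|$. Let $\Lambda_\sigma(f)$ be the set of $\sigma$-labels containing $f$, one for each part of its partition. Write $\|J\|$ for the total length of a set $J$ of labels, so that $\|\Lambda_\sigma(f)\|=h$.

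\begin{observation}\label{obs:labels}
At most $8rq^{|I|}$ $\sigma$-labels have coordinate set $I$. For every pair $f$ and nonempty $J\subseteq\Lambda_\sigma(f)$, the pairs $f'$ with $J\subseteq\Lambda_\sigma(f')$ have total weight at most $2q^{h-\|J\|}$.
\end{observation}

\begin{proof}
At most $4rq^{|I|}$ classes have weight at least $q^{h-|I|}$. Each tuple $y$ contributes at most one further class. At most $4rq^{|I|}$ tuples occur, since either they are popular or $|I|=1$ and there are at most $n\le rq$ of them.

The second assertion holds by construction if $J$ is a single label. Otherwise let $I$ be the union of the coordinate sets in $J$. The tuple $z^\sigma(f)|_I$ is not popular, or we could merge these parts. Every $f'$ in question has this same tuple on $I$.
\end{proof}

\paragraph{The Kikuchi graph of rounds.}

\begin{definition}[Rounds and states]
A \emph{round} is a tuple $M=(f_1,\dots,f_r)\in\cP_1\times\dots\times\cP_r$. It has $2r$ \emph{slots}, each holding one hyperedge. Its weight is the product of the weights of these hyperedges, which are all distinct. Its \emph{$\sigma$-state} $S_\sigma(M)$ is the multiset union of $\Lambda_\sigma(f_1),\dots,\Lambda_\sigma(f_r)$. We view $M$ as an edge joining $S_0(M)$ to $S_1(M)$ in a bipartite multigraph.
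\end{definition}

For a state $S$, let $\odd(S)\subseteq[n]$ be the sum of all entries of the tuples of its labels, counted with multiplicity. Then $|\odd(S)|\le rk$, and
\begin{equation}\label{eq:boundary}
\bigoplus_{e\text{ in }M}e=\odd(S_0(M))\oplus\odd(S_1(M)).
\end{equation}

\begin{observation}\label{obs:states}
For some integer $C_0=C_0(k)$, there are at most $N:=(C_0q^h)^r$ states on each side.
\end{observation}

\begin{proof}
Give a label of length $i$ the value $q^{-i}/2$, and give a multiset the product of the values of its members. A state has total length $rh$, so its value is at least $(2q)^{-rh}$. By Observation~\ref{obs:labels}, the values $u$ of the $\sigma$-labels sum to at most $4\cdot2^hr$. So all multisets together have value $\prod(1-u)^{-1}\le\exp(2\sum u)\le\exp(8\cdot2^hr)$.
\end{proof}

\paragraph{Deleting overloaded rounds.}
A pair $f$ \emph{fits} a $\sigma$-state $S$ if every label in $\Lambda_\sigma(f)$ occurs in $S$. Define
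\[
u_j(S)=\sum_{\substack{(e,e')\in\cP_j\\ \text{fits }S}}w_ew_{e'},\qquad
v(S,e)=\sum_{\substack{e':\ (e,e')\\ \text{fits }S}}w_{e'},\qquad
v'(S,e')=\sum_{\substack{e:\ (e,e')\\ \text{fits }S}}w_{e}.
\]
For a round $M$ with pairs $f_j=(e^j,e'^j)$ and $S=S_\sigma(M)$, the \emph{$\sigma$-load} of $M$ is
\[
\sum_{j=1}^r\bigl(u_j(S)+v(S,e^j)+v'(S,e'^j)\bigr).
\]

\begin{claim}\label{claim:load}
Choose $f_j\in\cP_j$ independently, each with probability proportional to its weight. The expected $\sigma$-load is at most $C_1r$, where $C_1=C_1(k)$.
\end{claim}

\begin{proof}
Fix a pair $f$ and a set $J\subseteq\Lambda_\sigma(f)$. By Observation~\ref{obs:labels} and~\eqref{eq:pairs}, every nonempty $J'\subseteq J$ satisfies $\sum_j\Pr[J'\subseteq\Lambda_\sigma(f_j)]\le4q^{-\|J'\|}$. If all labels of $J$ occur in $S$, then $J$ can be partitioned into blocks that are supplied by distinct pairs $f_j$. Summing over at most $k^k$ partitions and using independence gives
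\begin{equation}\label{eq:fit}
\Pr[\text{all labels of $J$ occur in }S]\le(4k)^kq^{-\|J\|}.
\end{equation}
Taking $J=\Lambda_\sigma(f)$ and summing over $f$ gives $\E\sum_ju_j(S)\le4(4k)^kr$.

Now condition on $f_j=(e,e^*)$. Let $Y\subseteq[h]$ be the coordinates that side $\sigma$ takes from the second hyperedge of a pair. Then $|Y|\ge\lfloor h/2\rfloor$, so $\tau\le q^{|Y|}$. For a pair $(e,e')$, let $I=\{i\in Y:e'_i=e^*_i\}$. A label of $(e,e')$ whose coordinate set meets $Y\setminus I$ is not a label of $f_j$. These labels have total length at least $|Y|-|I|$, and if $(e,e')$ fits $S$ they must come from the other $r-1$ pairs. Those pairs are independent of $f_j$, so by~\eqref{eq:fit} this has probability at most $(4k)^kq^{|I|-|Y|}$.

By~\eqref{eq:codegree}, the hyperedges $e'$ with a given $I$ have weight at most $2\max\{1,\tau q^{-|I|}\}\le2q^{|Y|-|I|}$. Summing over $I$ gives $\E[v(S,e)\mid f_j]\le2^{k+1}(4k)^k$. The bound for $v'$ is symmetric.
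\end{proof}

Call a round \emph{good} if both of its loads are at most $4C_1r$. From now on we use only good rounds. By Markov's inequality and~\eqref{eq:pairs}, their total weight is at least
\begin{equation}\label{eq:good}
\tfrac12(q^h/2)^r\ge c^rN .
\end{equation}

\begin{lemma}[Completing a round]\label{lem:complete}
Prescribe the hyperedges in all but $d$ slots of a round. Consider the sum, over good rounds that agree with this prescription, of the product of the weights in the other $d$ slots.
\begin{enumerate}
\item[(a)] The sum is at most $(2q^{h/2})^d$.
\item[(b)] If one of the two states is also prescribed, the sum is at most $C^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a group with two open slots contributes a factor at most $4q^h$. A group with one open slot contributes at most $2\tau\le2q^{h/2}$.

For (b), let $S$ be the prescribed state. We may assume that some good round $M^*$ meets all the requirements. Every pair of a round with state $S$ fits $S$. So a group with two open slots contributes at most $u_j(S)$. A group with one open slot contributes at most $v(S,e)$ or $v'(S,e')$, evaluated at its prescribed hyperedge. These factors are distinct terms of a load of $M^*$. Since $y\le\exp(y)$, their product is at most $\exp(4C_1r)$.
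\end{proof}

\paragraph{Counting walks.}
A \emph{walk} is a sequence of $t$ good rounds $M_1,\dots,M_t$, together with states $S^0,\dots,S^t$, where $S^0$ is a $0$-state and $M_i$ joins $S^{i-1}$ to $S^i$. It has $L/2$ slots. Its weight is the product of the weights of its rounds.

Let $A$ be the $N\times N$ matrix, padded with zeros, whose $(S,S')$ entry is the total weight of good rounds with $0$-state $S$ and $1$-state $S'$. Jensen's inequality for the positive semidefinite matrix $AA^\top$, followed by Cauchy--Schwarz and~\eqref{eq:good}, shows that the total weight of walks is
\begin{equation}\label{eq:walks}
\one^\top(AA^\top)^{t/2}\one\ge N\left(\frac{\|A^\top\one\|_2^2}{N}\right)^{t/2}\ge N\left(\frac{\one^\top A\one}{N}\right)^{t}\ge c^LN .
\end{equation}

The \emph{nullity} of a set of hyperedges is the dimension of the space of even covers it contains. Put $\nu=L/\log t$. Call a walk \emph{thin} if the set of hyperedges it uses has nullity less than $\nu$, and \emph{thick} otherwise. Thick walks already contain many even covers.

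\begin{lemma}[Thick walks]\label{lem:thick}
The thick walks have total weight at most $C^L2^{-BL/4}N\,Z_L(w)$.
\end{lemma}

Thin walks have to be closed up. A \emph{cycle} is an ordered pair of thin walks with the same first state and the same last state, and its weight is the product of their weights. Its $2t$ rounds are arranged cyclically, with consecutive rounds sharing a state. Its \emph{odd set} is the set of hyperedges that occupy an odd number of its $L$ slots. Summing~\eqref{eq:boundary} around the cycle shows that the odd set is an even cover.

\begin{lemma}[Cycles with a given odd set]\label{lem:cycles}
The cycles with odd set $D$ have total weight at most $C^Lw^D\gamma^{-(L-|D|)}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:count} by Lemmas~\ref{lem:thick} and~\ref{lem:cycles}]
Suppose first that the thick walks carry at least half of the weight in~\eqref{eq:walks}. Then Lemma~\ref{lem:thick} gives $Z_L(x)\ge Z_L(w)\ge(c2^{B/4})^L$, which is at least $4^L$ for large $B$.

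Otherwise the thin walks have weight at least $c^LN$. There are at most $N^2$ choices for their two ends, so by Cauchy--Schwarz the cycles have weight at least $(c^LN)^2/N^2$. By Lemma~\ref{lem:cycles}, there is $C_2=C_2(k)\ge1$ such that
\[
\sum_{\partial D=\emptyset,\ |D|\le L}w^D\gamma^{-(L-|D|)}\ge C_2^{-L}.
\]
Take $\kappa=4C_2$. For large $B$ we have $\gamma\ge2^B\ge\kappa$, and so
\[
Z_L(x)=\kappa^L\sum_Dw^D\kappa^{-(L-|D|)}\ge(\kappa/C_2)^L=4^L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thick}]
A binary linear space of dimension $d$ contains a vector of weight at least $d$, namely the sum of a basis in reduced echelon form. So every thick walk contains an even cover $D$ with $\nu\le|D|\le L$.

Fix such a $D$. For each hyperedge of $D$, choose a slot of the walk that holds it. The group of a hyperedge is fixed, so there are at most $(2t)^{|D|}$ choices. These slots contribute $w^D$ to the weight. Some round contains at least $|D|/t$ of them. By Lemma~\ref{lem:complete}(a), summing over the other slots of that round gives at most
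\[
(2q^{h/2})^{2r-|D|/t}\le4^rN\gamma^{-|D|/2}.
\]
Now move outward from this round in both directions. Each further round has a known state, and contributes at most $C^r$ by Lemma~\ref{lem:complete}(b). So the walks containing $D$ have weight at most $C^LNw^D(2t\gamma^{-1/2})^{|D|}$.

For $B\ge8$ we have $2t\le\gamma^{1/4}$. The last factor is then at most $\gamma^{-\nu/4}\le t^{-B\nu/4}=2^{-BL/4}$. Summing over $D$ proves the lemma.
\end{proof}

\paragraph{Encoding a cycle.}
It remains to prove Lemma~\ref{lem:cycles}. Fix $D$ and put $b=L-|D|$. Fix an order on the $L$ slots. In a cycle with odd set $D$, the first slot holding each hyperedge of $D$ is called \emph{main}, and the other $b$ slots are \emph{spare}. The \emph{layout} of the cycle is the map that sends each hyperedge of $D$ to its main slot.

\begin{claim}\label{claim:layout}
The cycles with odd set $D$ have at most $C^Lt^{kb}$ different layouts.
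\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:cycles} by Claim~\ref{claim:layout}]
Fix a layout. Choose a round with at most $b/(2t)$ spare slots, and go once around the cycle starting there. Call a spare slot \emph{old} if its hyperedge lies in $D$ or occurs in an earlier round of this traversal, and \emph{new} otherwise.

Distinct new slots hold distinct hyperedges. Each of these hyperedges lies outside $D$, so it occurs again, in an old slot. Hence at least $b/2$ slots are old.

Record which slots are old, in at most $2^L$ ways. For each old slot, record a pointer to a main slot or a slot of an earlier round that holds the same hyperedge. That slot is in the same group, so there are at most $4t$ choices. The weight of an old slot is at most $\gamma^{-B}$, and $4t\gamma^{-B}\le1$. So the pointers and the weights of the old slots together contribute at most $(4t\gamma^{-B})^{b/2}$. The main slots contribute $w^D$.

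Now sum over the new slots, one round at a time. When a round is reached, its main and old slots are already determined. By Lemma~\ref{lem:complete}(a), the first round contributes at most $(2q^{h/2})^{b/(2t)}\le2^L\gamma^{kb/4}$. Every later round shares a state with its predecessor, so it contributes at most $C^r$ by Lemma~\ref{lem:complete}(b). Summing over layouts, the total weight is at most
\[
C^Lw^D\left(t^k\gamma^{k/4}(4t\gamma^{-B})^{1/2}\right)^b.
\]
Since $2\le t\le\gamma$, the expression in parentheses is at most $\gamma^{-1}$ when $B\ge3k+5$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:layout}]
We use the following bound twice. For $\ell\ge1$, the number of subsets of size at most $d$ of a set of size at most $y$ is at most
\begin{equation}\label{eq:subsets}
\ell^d(1+1/\ell)^y\le\ell^d\exp(y/\ell).
\end{equation}
Let $V$ be the set of vertices covered by $D$, so $|V|\le kL$. Given a cycle, we encode its layout in four stages.

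\emph{Stage 1.} For each hyperedge of $D$, record which of the two walks contains its main slot, and whether that slot is first or second in its pair. There are at most $4^L$ choices. Since its group is known, only its round remains to be found.

\emph{Stage 2.} For each round, record the intersection of $V$ with the sum of the hyperedges in its spare slots. Together these sets form a subset of $V\times[2t]$ of size at most $kb$. By~\eqref{eq:subsets} with $\ell=t$, there are at most $t^{kb}\exp(2kL)$ choices.

\emph{Stage 3.} For each of the two walks, let $F\subseteq D$ be the hyperedges whose main slots lie in it. Choose a maximal linearly independent subset $F^*\subseteq F$ by a fixed rule. The walk is thin, so $|F\setminus F^*|<\nu$. Record the round of each hyperedge of $F\setminus F^*$. Over both walks there are at most $t^{2\nu}=4^L$ choices.

\emph{Stage 4.} We locate the hyperedges of $F^*$ by bisection. For an interval $I$ of rounds of the walk, let $F_I$ be the hyperedges of $F^*$ whose main slots lie in $I$. We know $F_I$ when $I$ is the whole walk. Suppose we know it for a dyadic interval $I$ of $\ell\ge2$ rounds. Let $I'$ be the first half of $I$, and let $S,S'$ be the states at the two ends of $I'$. By~\eqref{eq:boundary},
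\[
\partial F_{I'}=\odd(S)\oplus\odd(S')\oplus X,
\]
where $X$ is the sum of the hyperedges in all other slots of $I'$. Stages 2 and 3 determine $X\cap V$.

Let $V_I\subseteq V$ be the set of vertices covered by $F_I$, so $|V_I|\le2rk\ell$. Record the set $(\odd(S)\oplus\odd(S'))\cap V_I$. It has at most $2rk$ elements, so by~\eqref{eq:subsets} there are at most $(3\ell)^{2rk}$ choices. As $\partial F_{I'}\subseteq V_I$, we now know $\partial F_{I'}$. Because $F^*$ is linearly independent, this determines $F_{I'}$, and hence also $F_{I\setminus I'}$.

The two walks have $2t/\ell$ dyadic intervals of length $\ell$. So the number of choices in Stage 4 is at most
\[
\prod_{\ell=2,4,\dots,t}(3\ell)^{kL/\ell}\le12^{kL}.
\]
Multiplying the four bounds proves the claim.
\end{proof}

\section{Optimal supersaturation for even covers}\label{sec:supersat}

With uniform weights, Proposition~\ref{prop:count} gives many even covers of \emph{some} size $j\le L$. To prove Theorem~\ref{thm:count}, we remove such a cover and apply the proposition again with the remaining budget $L-j$.

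\paragraph{Parameters.}
We may assume that $\varepsilon\le1$. We may also assume that $K$ is large in terms of $k$ and $\varepsilon$, since otherwise the empty cover suffices for small $c$. In particular $m\ge KL\ge2L$. Let $t$ be the least power of two with $t\ge4B/\varepsilon$. For $1\le R\le L$, set
\[
R_0=\max\left\{16t,\frac{L}{\log K}\right\},\qquad
x_R=\frac{C_3R(n/R)^{k/2}}{m}=\frac{C_3}{K}\left(\frac LR\right)^{k/2-1},
\]
where $C_3=C_3(k,\varepsilon)\ge1$ is a large constant, fixed before the lower bound on $K$.

\begin{lemma}\label{lem:one-step}
Let $R$ be an integer with $R_0\le R\le L$, and let $\cH'\subseteq\cH$ have at least $m/2$ hyperedges. For some $1\le j\le R$, $\cH'$ has at least $2^Rx_R^{-j}$ even covers of size exactly $j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:count} by Lemma~\ref{lem:one-step}]
Let $\phi(R)=K^{-R_0}\exp(-kR)\,x_R^{-R}$, with $\phi(0)=K^{-R_0}$. We show by induction on $0\le R\le L$ that every $\cH'\subseteq\cH$ with at least $m-L+R$ hyperedges has at least $\phi(R)$ even covers of size at most $R$.

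If $R<R_0$, then $\phi(R)\le1$ because $x_R\ge1/K$, and the empty cover suffices. Otherwise take $j$ from Lemma~\ref{lem:one-step}. For each even cover $D\subseteq\cH'$ of size $j$, induction gives at least $\phi(R-j)$ even covers $D'\subseteq\cH'\setminus D$ of size at most $R-j$. Each union $D\cup D'$ is an even cover of size at most $R$, and it arises at most $2^R$ times. This gives at least $x_R^{-j}\phi(R-j)$ even covers. If $j=R$, this is at least $\phi(R)$. If $j<R$, the same conclusion follows from
\[
\left(\frac{x_R}{x_{R-j}}\right)^{R-j}=\left(1-\frac jR\right)^{(k/2-1)(R-j)}\ge\exp(-kj).
\]
This completes the induction.

Finally, $K\le m\le n^k$ and $L\ge\log n$ give $K^{R_0}\le2^{16tkL}$. Since $x_L=C_3/K$, we obtain $\phi(L)\ge(cK)^L$ for some $c=c(k,\varepsilon)>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one-step}]
Let $r=\lfloor R/(4t)\rfloor$, so that $3R/4\le4rt\le R$. Let $q=\lceil t^{Bt}n/r\rceil$. Then $n\le rq$, $\gamma=q^{1/t}\ge t^B$ and $q=O_{k,\varepsilon}(n/R)$. Give every hyperedge of $\cH'$ the weight $x_R$. For large $C_3$, the total weight is at least $Brq^{k/2}$.

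We have $n/R\le K^{1/\varepsilon}\log K$. So for large $K$ we have $q\le K^{2/\varepsilon}$, and hence $\gamma^B\le K^{1/2}$. Also $x_R\le C_3(\log K)^{k/2}/K\le K^{-1/2}$. Thus Proposition~\ref{prop:count} applies. Writing $a_j$ for the number of even covers of size $j$ in $\cH'$, and using $R\ge32$, we get
\[
\sum_{j=0}^Ra_jx_R^j\ge4^{4rt}\ge2^{3R/2}>(R+1)2^R .
\]
Some term exceeds $2^R$. It is not the term $j=0$, which equals $1$.
\end{proof}

\appendix
\section{Matching bounds from random hypergraphs}\label{app:random}

We recall the standard first moment calculation, which shows that Corollary~\ref{cor:nolog} and Theorem~\ref{thm:count} are optimal up to their constants.

\begin{lemma}\label{lem:random}
Let $\cW$ contain each $k$-subset of $[n]$ independently with probability $m/\binom nk$. The expected number of even covers of size $j\ge1$ in $\cW$ is at most $\bigl(C_4\frac mj(\frac jn)^{k/2}\bigr)^j$, where $C_4=3k^{3k/2}$.
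\end{lemma}

\begin{proof}
An even cover of size $j$ gives at least $j!\ge(j/3)^j$ sequences in $[n]^{kj}$ in which every vertex occurs an even number of times. Such a sequence is described by a perfect matching of its positions and one vertex for each matched pair. So there are at most $(kjn)^{kj/2}$ sequences. Each cover is present with probability at most $(mk^k/n^k)^j$.
\end{proof}

First take $m=an(n/r)^{k/2-1}$ for a constant $a\ge1$, and let $r$ be large. The sampling probability is then at most $r/n$, so Corollary~\ref{cor:nolog} covers this example when $a$ is large. For $j\le r$, the base in Lemma~\ref{lem:random} is at most $C_4a\sqrt{j/r}$. It is at most $1/2$ when $j\le r/(2C_4a)^2$. So the expected number of nonempty even covers of at most this size is at most
\[
\sum_{j\ge1}C_4a\sqrt{j/r}\;2^{-(j-1)}=O(r^{-1/2}).
\]
Hence the girth is $\Omega(r)$ with probability $1-O(r^{-1/2})$.

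Next take $m=Kn(n/L)^{k/2-1}$ with $K\ge1$. For every $j\le L$ the base is at most $C_4K$. So the expected number of even covers of size at most $L$ is at most $(2C_4K)^L$.

\end{document}
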